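\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\PE}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\En}{\mathcal E}
\newcommand{\Dist}{\mathcal D}
\newcommand{\TV}{\mathrm{TV}}

\title{Optimal rates of convergence in the ODE method\\ for skip-free Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stability of the fluid limit model of a skip-free Markov chain is known to give polynomial rates of convergence. We determine exactly which rates it gives.

For reversible chains, and so for Metropolis--Hastings algorithms, the same hypotheses give stretched exponential convergence, even when the increments have only finitely many moments. If the drift is $O(|x|^{-\beta})$ and the increments have a second moment, the distance to equilibrium is $O(\exp(-cn^{(1-\beta)/2}))$ for every $c$. The bound holds for some $c>0$ as soon as no nonzero fluid limit is constant. We find the exponent for all admissible moments and drifts, and show that it is optimal already for the random walk Metropolis algorithm on the line. Without reversibility no superpolynomial rate holds, even for bounded increments. For such chains we replace stability by a weaker condition, which is necessary and sufficient for the polynomial drift inequality.
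\end{abstract}

Fluid limits entered the stability theory of Markov chains with Malyshev and Men'shikov (1979). Dai (1995) and Stolyar (1995) made them a standard test for positive recurrence of queueing networks, and Dai and Meyn (1995) showed that the test also yields moments and polynomial rates. Fort, Meyn, Moulines and Priouret (2008), hereafter FMMP, carried the method to chains on $\R^d$ of the form
\[
\Phi_{k+1}=\Phi_k+\Delta(\Phi_k)+\epsilon_{k+1}.
\]
The martingale increments $\epsilon_k$ have a moment of order $p>1$, and $|\Delta(x)|=O(|x|^{-\beta})$ with $0\le\beta<1\wedge(p-1)$. Their main theorem says that if the fluid limit model is stable, then the total variation distance to equilibrium is $o(n^{1-p/(1+\beta)})$.

Connor and Fort (2009) developed the underlying state-dependent drift criteria further, but we know of no bound better than polynomial that has been derived from fluid stability alone. Gamarnik and Meyn (2006) found an obstruction: a network with a stable fluid limit model whose stationary law does not integrate $s^{\log s}$. Stretched exponential bounds for Metropolis algorithms have come from other information on the target. This includes explicit Lyapunov functions [Fort and Moulines (2000), Douc et al.\ (2004)] and isoperimetry [Andrieu et al.\ (2023)].

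Our aim is to find the exact strength of fluid stability. Set
\[
\gamma=1+\beta,\qquad \bar p=p\wedge2,\qquad a=1-\frac{\beta}{\bar p-1},\qquad \kappa=\frac{a}{a+\gamma}.
\]
The restriction on $\beta$ says precisely that $0<a\le1$. If $p\ge2$ or $\beta=0$, then $a=1-\beta$ and $\kappa=(1-\beta)/2$. Call a positive sequence $r$ \emph{valid} for a class of chains if $r(n)\|P^n(x,\cdot)-\pi\|_{\TV}\to0$ for $\pi$-almost every $x$, for every chain in the class. Among chains that satisfy the hypotheses of FMMP with given $p$ and $\beta$, the answer is as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Class & $r$ is valid if and only if\\ \hline
all chains & $r(n)=O(n^{p/\gamma-1})$\\
chains with bounded increments & $r(n)=O(n^{C})$ for some $C$\\
reversible chains & $r(n)=O(\exp(Cn^{\kappa}))$ for some $C$\\ \hline
\end{tabular}
\end{center}
Sufficiency in the first two lines is the theorem of FMMP. The third line is our main result. For $p=2$ and $\beta=0$, for example, it replaces $o(1/n)$ by $o(e^{-c\sqrt n})$ for every $c$.

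The reason is that a stationary reversible chain is very unlikely to travel faster than diffusively, whereas a nonconstant fluid limit describes such travel. The states from which it occurs must therefore have very small stationary mass. The first principle goes back to Varopoulos (1985) and Carne (1985). We use it through the forward--backward martingale decomposition of Lyons and Zheng (1988); see also Takeda (1989) and, in discrete time, Naor et al.\ (2006). We also borrow the IMS localization formula from spectral theory [Cycon et al.\ (1987)] and the passage from weak Poincar\'e inequalities to rates [R\"ockner and Wang (2001), Andrieu et al.\ (2023)]. Taghvaei and Mehta (2022) derive Poincar\'e inequalities for reversible chains from a Lyapunov function; here exit times from balls take its place.

Section~\ref{sec:results} gives the definitions and the results for reversible and general chains. Section~\ref{sec:MH} treats Metropolis--Hastings algorithms and shows that the exponents are optimal. After the conclusions, Sections~\ref{sec:proofs} and~\ref{sec:proofsMH} contain the proofs.

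\section{Assumptions and statement of the results}\label{sec:results}

\subsection{Fluid limits: definitions}

Let $\{\Phi_k\}$ be a Markov chain on $\R^d$ with kernel $P$. Put $\Delta(x)=\PE_x[\Phi_1]-x$ and $\epsilon_k=\Phi_k-\Phi_{k-1}-\Delta(\Phi_{k-1})$. We work under the assumptions of FMMP; see Meyn and Tweedie (1993) for the terminology.
\begin{enumerate}
\item[B0.] The chain is phi-irreducible and aperiodic, and compact sets are petite.
\item[B1.] For some $p>1$, $\sup_x\PE_x[|\epsilon_1|^p\1\{|\epsilon_1|\ge K\}]\to0$ as $K\to\infty$.
\item[B2.] For some $\beta\in[0,1\wedge(p-1))$, $\sup_x(1+|x|^\beta)|\Delta(x)|<\infty$.
\end{enumerate}
A \emph{fluid limit} starting at $x$ is a weak limit $\Q$, in the Skorokhod space, of the laws of
\[
\eta_{r_n}(t)=r_n^{-1}\Phi_{\lfloor tr_n^\gamma\rfloor}\quad\text{under }\PP_{r_nx_n},\qquad r_n\to\infty,\quad x_n\to x.
\]
Under B1 and B2, every such sequence has a convergent subsequence, and the limit is carried by continuous paths (FMMP, Theorem~1.2).

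\begin{defi}
The fluid limit model is \emph{stable} if there are $T>0$ and $\rho<1$ such that $\Q(\inf_{t\le T}|\eta(t)|\le\rho)=1$ for all fluid limits $\Q$ starting on the unit sphere. A unit vector $x$ is a \emph{rest point} if the Dirac mass at the constant path $\eta\equiv x$ is a fluid limit.
\end{defi}

A stable model has no rest point. Write $\|\nu\|_f=\sup_{|g|\le f}|\nu(g)|$, $\|\nu\|_{\TV}=\|\nu\|_1$ and $f_s(x)=(1+|x|)^s$. Let $L^f_\infty$ be the space of functions with $\sup|g|/f<\infty$. Let $\pi$ be the invariant probability, $\Pi(x,\cdot)=\pi$, and $Z=(\mathrm{Id}-P+\Pi)^{-1}$ the fundamental kernel. For $s\ge\gamma$, consider the following property.
\begin{enumerate}
\item[E$(s)$.] The chain is positive Harris recurrent. For $1\le u\le s/\gamma$ and all $x$,
\[
n^{u-1}\|P^n(x,\cdot)-\pi\|_{f_{s-u\gamma}}\to0,
\]
and $Z$ is bounded from $L_\infty^{f_{s-u\gamma}}$ to $L_\infty^{f_{s-(u-1)\gamma}}$.
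\end{enumerate}
The main theorem of FMMP, their Theorem~1.4, states that B0--B2 and stability imply E$(p)$.

\subsection{Reversible chains}

The chain is \emph{reversible} if $\pi(dx)P(x,dy)$ is symmetric for some probability $\pi$. For $f\ge1$ put
\[
\Dist_f(n)=\int\|P^n(x,\cdot)-\pi\|_f\,\pi(dx).
\]
One part of the theorem uses an additional condition.
\begin{enumerate}
\item[B3$'$.] There are $c,\delta>0$ such that, for each $z$ of large enough norm, some unit vector $e$ satisfies $\langle\Delta(x),e\rangle\ge c|z|^{-\beta}$ whenever $|x-z|\le\delta|z|$.
\end{enumerate}
It holds in the regular case of the ODE method, when $|x|^\beta\Delta(x)-\Delta_\infty(x/|x|)\to0$ for a continuous field $\Delta_\infty$ that does not vanish on the sphere. It excludes rest points (Lemma~\ref{lem:fluid}).

\begin{theo}\label{th:rev}
Assume \textup{B0--B2}, that the chain is reversible, and that the fluid limit model has no rest point. Let $f\ge1$ satisfy $\pi(f^v)<\infty$ for some $v>1$.
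\begin{enumerate}
\item[(i)] $\int\exp(\lambda|x|^a)\,\pi(dx)<\infty$ for some $\lambda>0$. In particular, $f(x)=\exp(\lambda|x|^a/2)$ is admissible.
\item[(ii)] $\Dist_f(n)=O(\exp(-cn^\kappa))$ for some $c>0$.
\item[(iii)] If the fluid limit model is stable, then $\Dist_f(n)=O(\exp(-cn^\kappa))$ for every $c>0$.
\item[(iv)] If \textup{B3$'$} holds, then $\Dist_f(n)=O(\exp(-cn^{a/\gamma}))$ for some $c>0$. This rate is geometric when $\beta=0$.
\item[(v)] $Z$ is bounded from $L^{v_1}(\pi)$ to $L^{v_2}(\pi)$ whenever $1\le v_2<v_1<\infty$.
\end{enumerate}
Statements \textup{(ii)--(iv)} also hold with $\|P^n(x,\cdot)-\pi\|_f$ in place of $\Dist_f(n)$, for $\pi$-almost every $x$.
\end{theo}

For a reversible chain, then, there is no need to solve the limiting ODE. Suppose, as in assumption B3 of FMMP, that the limiting field exists on an open cone $\mathsf O$, and that it has no zero there. By their Proposition~1.5, no point of $\mathsf O$ is a rest point. It only remains to check that fluid limits do not rest outside $\mathsf O$. The conditions on the flow in their Theorems~1.8 and~1.9 are not needed for (ii).

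The words ``almost every'' cannot be removed in general. Reversibility is unaffected if $P(x_0,\cdot)$ is changed at a $\pi$-null point, and a jump from $x_0$ with a polynomial tail makes convergence from $x_0$ polynomial at best. Theorem~\ref{th:MH} removes them for Metropolis--Hastings algorithms.

\subsection{General chains}

Without reversibility, the hypothesis of the FMMP theorem can be weakened, but its rates cannot be improved. Let $\zeta=\inf\{t:\eta(t)=0\}$ and
\[
J(s)=\sup_\Q\PE_\Q\int_0^\zeta|\eta(t)|^{s-\gamma}\,dt,
\]
where $\Q$ ranges over the fluid limits starting on the unit sphere.

\begin{theo}\label{th:gen}
Assume \textup{B0--B2} and let $\gamma\le s\le p$. The following are equivalent:
\begin{enumerate}
\item[(a)] $J(s)<\infty$;
\item[(b)] there are a ball $\mathsf C$, constants $b,C$ and a function $1\le V\le Cf_s$ with $PV\le V-f_{s-\gamma}+b\1_{\mathsf C}$.
\end{enumerate}
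They imply \textup{E$(s)$}. They hold if the fluid limit model is stable, and they may hold with $s=p$ when it is not.
\end{theo}

For queueing networks, with $\beta=0$ and $s=2$, equivalences of this kind are due to Kumar and Meyn (1996) and Meyn (2001).

\begin{theo}\label{th:genlow}
Let $p>1$ and $0\le\beta<1\wedge(p-1)$, and let $\{\omega_n\}$ be an unbounded positive sequence.
\begin{enumerate}
\item[(i)] There is a chain on $\R$ that satisfies \textup{B0--B2}, has a stable fluid limit model, and is such that, for all $x$ and $1\le u\le p/\gamma$,
\[
\limsup_n\ \omega_nn^{u-1}\|P^n(x,\cdot)-\pi\|_{f_{p-u\gamma}}=\infty.
\]
\item[(ii)] There is a chain on $\R$ that satisfies \textup{B0--B2}, has a stable fluid limit model and increments bounded by $1$, and is such that, for all $x$,
\[
\limsup_n\ n^{\omega_n}\|P^n(x,\cdot)-\pi\|_{\TV}=\infty.
\]
\end{enumerate}
\end{theo}

Part (i) is the familiar effect of one long jump; compare Jarner and Tweedie (2003). Part (ii) uses the idea of Gamarnik and Meyn (2006) of following an unstable path with a probability that vanishes at large scales. Outside the class of networks, it closes the gap between polynomials and their function $s^{\log s}$.

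\section{Rates for the Metropolis--Hastings algorithm}\label{sec:MH}

Let $\pi$ be a positive probability density on $\R^d$ and $q(x,y)$ a proposal density. The Metropolis--Hastings chain accepts a proposed move from $x$ to $y$ with probability $1\wedge\{\pi(y)q(y,x)/\pi(x)q(x,y)\}$, and it is reversible. If $q(x,y)=q(y-x)$ with $q$ even, it is called the symmetric random walk Metropolis (SRWM) chain. For that chain, B0 holds if $\pi$ is continuous and $q$ is bounded below near the origin [Roberts and Tweedie (1996), Theorem~2.2]. B1 holds if $q$ has a moment of order $p$.

\begin{theo}\label{th:MH}
Suppose that a Metropolis--Hastings chain with a bounded proposal density satisfies the hypotheses of Theorem~\ref{th:rev}. Then \textup{(ii)--(iv)} hold with $\|P^n(x,\cdot)-\pi\|_f$ in place of $\Dist_f(n)$, for every $x$.
\end{theo}

As an illustration, FMMP state that their mixture of Weibull densities with shape parameter $\delta$ (their Example~4) has a stable fluid limit model, with $\beta=1-2\delta$, when $q$ has compact support. They deduce all polynomial rates. For bounded $q$, the same input now gives $O(\exp(-cn^\delta))$ for every $c$. Methods that exploit a mixture structure, such as those of Qin (2026), use further information and may give more in particular cases. From fluid stability alone nothing more follows.

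\begin{theo}\label{th:MHlow}
Let $p>1$ and $0\le\beta<1\wedge(p-1)$, and let $\{\omega_n\}$ be an unbounded positive sequence. For each statement below there is an SRWM chain on $\R$ for which it holds. The chain has a continuous positive target and a bounded proposal density, satisfies \textup{B0--B2}, and has a stable fluid limit model.
\begin{enumerate}
\item[(i)] $\limsup_n\exp(\omega_nn^\kappa)\|P^n(x,\cdot)-\pi\|_{\TV}=\infty$ for all $x\ne0$.
\item[(ii)] \textup{B3$'$} holds, and $\limsup_n\exp(\omega_nn^{a/\gamma})\|P^n(x,\cdot)-\pi\|_{\TV}=\infty$ for all $x\ne0$.
\end{enumerate}
In both cases $\int\exp(|x|^{a'})\,\pi(dx)=\infty$ for all $a'>a$. If $p\ge2$ or $\beta=0$, the proposal is uniform on $[-1,1]$.
\end{theo}

\section{Conclusions}

The polynomial rates of the ODE method are the best possible for general chains. For reversible chains, the method gives stretched exponential rates with optimal exponents, throughout the range of $p$ and $\beta$ in which it was formulated. We note three further points.
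\begin{enumerate}
\item[(i)] Theorem~\ref{th:rev}(i) is also a limitation of the method. If the target has tails heavier than $\exp(-\lambda|x|^a)$ for every $\lambda>0$, then every reversible sampler satisfying B0--B2 has a rest point.
\item[(ii)] The proofs of Theorem~\ref{th:rev}(i)--(iii) use B1 and B2 only through a moment bound on the increments and the exit estimate of Lemma~\ref{lem:fluid}(ii). They apply whenever these can be checked directly.
\item[(iii)] We do not treat the diffusive case $\beta=1$. Nor do we treat intermediate forms of irreversibility, for which the centered chains of Mathieu (2006) are natural candidates.
\end{enumerate}

\section{Proofs of the main results}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants that may depend on the chain and may change from line to line. By B1 and B2,
\[
m=\sup_x\PE_x|\Phi_1-x|^{\bar p}<\infty,\qquad \gamma<\bar p,\qquad (1-a)(\bar p-1)=\beta.
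\]
We write $M_n^*=\max_{k\le n}|\epsilon_1+\dots+\epsilon_k|$. In Sections~\ref{sec:tail}--\ref{sec:mainproof} the hypotheses of Theorem~\ref{th:rev} are in force.

\subsection{From the fluid limits to the chain}

\begin{lem}\label{lem:fluid}
Assume \textup{B1} and \textup{B2}.
\begin{enumerate}
\item[(i)] The fluid limit model is stable if and only if, for some $T>0$ and $\rho<1$,
\begin{equation}\label{eq:S}
\lim_{|x|\to\infty}\PP_x\Bigl(\min_{k\le T|x|^\gamma}|\Phi_k|\le\rho|x|\Bigr)=1.
\end{equation}
\item[(ii)] If there is no rest point, then there are $T>0$ and $\delta\in(0,1/2]$ such that
\[
\varrho(x)=\PP_x\Bigl(\max_{k\le T|x|^\gamma}|\Phi_k-x|<\delta|x|\Bigr)
\quad\text{satisfies}\quad\limsup_{|x|\to\infty}\varrho(x)<1.
\]
If the model is stable, they can be chosen so that $\varrho(x)\to0$.
\item[(iii)] Under \textup{B3$'$} there is no rest point.
\end{enumerate}
\end{lem}

\begin{proof}
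(i) Any sequence $|x_n|\to\infty$ has a subsequence along which $\eta_{|x_n|}$, under $\PP_{x_n}$, converges to a fluid limit starting on the sphere. The map $\eta\mapsto\inf_{[0,T]}|\eta|$ is continuous at continuous paths. Both implications follow from the portmanteau theorem, after increasing $\rho$ or $T$ slightly.

(ii) If the first claim fails, there are points $|x_n|\ge n$ with
\[
\PP_{x_n}\Bigl(\max_{k\le n|x_n|^\gamma}|\Phi_k-x_n|\ge|x_n|/n\Bigr)\le1/n.
\]
Any limit point of $x_n/|x_n|$ is then a rest point. The second claim follows from \eqref{eq:S}.

(iii) Start at $z$ and let $n=\lfloor|z|^\gamma\rfloor$. If the chain stays within $\delta|z|$ of $z$ up to time $n$, then $\langle\Phi_n-z,e\rangle\ge cn|z|^{-\beta}-M_n^*$. By Lemma~\ref{lem:tech}(i), the chain therefore moves a distance of order $|z|$ by time $n$, with probability tending to one.
\end{proof}

\subsection{The tail of the invariant law}\label{sec:tail}

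\begin{prop}\label{prop:tail}
For all $R\ge0$, $\pi(|x|\ge R)\le C\exp(-cR^a)$.
\end{prop}

\begin{proof}
Take $T$ and $\delta$ from Lemma~\ref{lem:fluid}(ii), and $\theta>0$ such that $\varrho(x)\le1-2\theta$ for large $|x|$. For large $R$ put $N=\lfloor T(2R)^\gamma\rfloor$ and $L=\Lambda R^{1-a}$, and define
\[
F(x,y)=(y-x)\1\{|y-x|\le L\},\qquad S_k=\sum_{i<k}F(\Phi_i,\Phi_{i+1}).
\]
Among the first $N$ jumps, those longer than $L$ have expected total length at most
\[
mNL^{1-\bar p}\le mT2^\gamma\Lambda^{1-\bar p}R.
\]
Fix $\Lambda$ so large that this is at most $\theta\delta R/2$. By Markov's inequality, $\PP_x(\max_{k\le N}|S_k|\ge\delta R/2)\ge\theta$ whenever $R\le|x|<2R$. Integrating against $\pi$ gives
\begin{equation}\label{eq:shell}
\theta\,\pi(R\le|x|<2R)\le\sum_{k\le N}\PP_\pi(|S_k|\ge\delta R/2).
\end{equation}

Let $\Delta_L(x)=\int F(x,y)P(x,dy)$, which is bounded by $m^{1/\bar p}$. Then $X_k=S_k-\sum_{i<k}\Delta_L(\Phi_i)$ is a martingale. Let $\hat X_k$ be the same function of the reversed path $(\Phi_k,\dots,\Phi_0)$. Under $\PP_\pi$ it has the law of $X_k$. Since $F$ is antisymmetric, $\hat X_k=-S_k-\sum_{i=1}^k\Delta_L(\Phi_i)$, and hence
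\[
2S_k=X_k-\hat X_k+\Delta_L(\Phi_0)-\Delta_L(\Phi_k).
\]
For large $R$, each term on the right of \eqref{eq:shell} is thus at most $2\PP_\pi(|X_k|\ge\delta R/4)$.

The increments of $X$ are bounded by $2L$, and their conditional second moments up to time $N$ add up to at most $mNL^{2-\bar p}\le CLR$. A real martingale from $0$ with increments bounded by $b$ and total conditional variance at most $\sigma^2$ satisfies
\[
\PP(|X_k|\ge t)\le2\exp\{-t^2/(2\sigma^2+2bt/3)\}
\]
[Freedman (1975)]. Applied to each coordinate, this gives $\PP_\pi(|X_k|\ge\delta R/4)\le2d\exp(-cR/L)$. Since $R/L=R^a/\Lambda$, the result follows from \eqref{eq:shell} by summing over dyadic shells.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

In this section and the next, $\|h\|$ and $\langle g,h\rangle$ refer to $L^2(\pi)$ when applied to functions. Put
\[
\En_k(h)=\langle h,(\mathrm{Id}-P^k)h\rangle=\frac12\iint\{h(x)-h(y)\}^2\,\pi(dx)P^k(x,dy),\qquad \En=\En_1.
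\]

\begin{lem}\label{lem:local}
There are $\delta\in(0,1/2]$ and a nonincreasing function $w:[0,\infty)\to(0,1]$ with $\inf_R(1+R)^\gamma w(R)>0$ such that, for all large $|z|$,
\begin{equation}\label{eq:local}
\En(h)\ge w(|z|)\|h\|^2\quad\text{if $h\in L^2(\pi)$ vanishes outside }\{x:|x-z|\le\delta|z|\}.
\end{equation}
If the model is stable, we may require $R^\gamma w(R)\to\infty$. Under \textup{B3$'$}, we may take $w(R)=c(1+R)^{a-\gamma}$.
\end{lem}

\begin{proof}
Let $\mathsf A$ be the ball in \eqref{eq:local}, with $\delta$ one fifth of its value in Lemma~\ref{lem:fluid}(ii). Put $N=\lceil T(2|z|)^\gamma\rceil$ and $P_{\mathsf A}=\1_{\mathsf A}P\1_{\mathsf A}$. A path that stays in $\mathsf A$ for $N$ steps belongs to the event defining $\varrho$, so
\[
P_{\mathsf A}^N1\le\bar\varrho:=\sup_{|x|\ge|z|/2}\varrho(x).
\]
The kernel $P_{\mathsf A}$ is nonnegative and self-adjoint, so the Schur test gives $\|P_{\mathsf A}\|^N=\|P_{\mathsf A}^N\|\le\bar\varrho$. Therefore
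\[
\En(h)\ge(1-\bar\varrho^{1/N})\|h\|^2\ge\tfrac12\min\{1,N^{-1}\log(1/\bar\varrho)\}\,\|h\|^2.
\]
For large $|z|$ the last factor is at least $c|z|^{-\gamma}$. If the model is stable, its product with $|z|^\gamma$ tends to infinity. Both properties pass to its running infimum over $|z|\in[R_0,R\vee R_0]$, with $R_0$ large. We take this as $w(R)$.

Now assume B3$'$, and use its $\delta$, reduced to $1/2$ if necessary. Let $L=\Lambda|z|^{1-a}$ and $F(x,y)=\langle y-x,e\rangle\1\{|y-x|\le L\}$. The truncation changes the drift by at most $mL^{1-\bar p}=m\Lambda^{1-\bar p}|z|^{-\beta}$. For a large fixed $\Lambda$, therefore, $\int F(x,y)P(x,dy)\ge c|z|^{-\beta}$ on $\mathsf A$. By antisymmetry and the Cauchy--Schwarz inequality,
\[
c|z|^{-\beta}\|h\|^2\le\frac12\iint\{h(x)^2-h(y)^2\}F(x,y)\,\pi(dx)P(x,dy)
\le\{2\En(h)\,mL^{2-\bar p}\|h\|^2\}^{1/2}.
\]
Hence $\En(h)\ge c|z|^{-2\beta}L^{\bar p-2}\|h\|^2\ge c|z|^{a-\gamma}\|h\|^2$.
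\end{proof}

\begin{prop}\label{prop:poincare}
Let $W(x)=w(2|x|)$. There are a ball $\mathsf B$ with $\pi(\mathsf B)>0$, an even integer $\ell$, a constant $\varepsilon>0$ and a probability $\nu$ such that $P^\ell(x,\cdot)\ge\varepsilon\1_{\mathsf B}(x)\nu$ and, for all bounded $g$,
\begin{equation}\label{eq:poincare}
\int\{g-\nu(g)\}^2W\,d\pi\le C\En_2(g).
\end{equation}
\end{prop}

\begin{proof}
\emph{Localization.} Choose finitely many points $y_i$ of the shell $\{1\le|y|\le2\}$ so that the balls of radius $\delta/2$ around them cover the shell. List as $\{\varphi_j\}$ the function $(2-|x|)_+$ and the functions $(1-|2^{-k}x-y_i|/\delta)_+$, $k\ge0$. Each of the latter is supported in a ball as in \eqref{eq:local}, with center $z_j=2^ky_i$. The vector $\varphi(x)=(\varphi_j(x))_j$ has Euclidean norm at least $1/2$. Near any $x$ a bounded number of its entries are nonzero, and each has Lipschitz constant at most $C/(1+|x|)$. Thus $\chi=\varphi/|\varphi|$ satisfies $\sum_j\chi_j^2=1$ and
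\[
\Gamma(x):=\int|\chi(x)-\chi(y)|^2P(x,dy)\le C\,\PE_x\Bigl[1\wedge\frac{|\Phi_1-x|^2}{(1+|x|)^2}\Bigr]\le C(1+|x|)^{-\bar p}.
\]
Since $\sum_j\chi_j(x)\chi_j(y)=1-\frac12|\chi(x)-\chi(y)|^2$, we have for $h\in L^2(\pi)$
\[
\sum_j\En(\chi_jh)=\En(h)+\frac12\iint h(x)h(y)|\chi(x)-\chi(y)|^2\,\pi(dx)P(x,dy)\le\En(h)+\frac12\int h^2\Gamma\,d\pi.
\]
Apply \eqref{eq:local} to the terms with $|z_j|$ large and discard the others. On the support of $\chi_j$ we have $|z_j|\le2|x|$. Moreover $\Gamma=o(W)$ at infinity, because $\gamma<\bar p$. Hence there are a ball $\mathsf B_0$ and a constant $b$ such that
\begin{equation}\label{eq:hardy}
\int h^2W\,d\pi\le2\En(h)+b\int_{\mathsf B_0}h^2\,d\pi.
\end{equation}

\emph{Passage to $P^2$.} Let $h_\pm=(h\pm Ph)/2$, so that $h=h_++h_-$. Then
\[
\En(h_+)+\En(|h_-|)\le\langle h_+,(\mathrm{Id}-P)h_+\rangle+\langle h_-,(\mathrm{Id}+P)h_-\rangle=\tfrac12\En_2(h).
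\]
Also $2(h_+^2+h_-^2)=h^2+(Ph)^2\le h^2+P(h^2)$. Applying \eqref{eq:hardy} to $h_+$ and $|h_-|$, we get
\[
\int h^2W\,d\pi\le2\En_2(h)+b\int h^2(\1_{\mathsf B_0}+P\1_{\mathsf B_0})\,d\pi.
\]
Now $P\1_{\mathsf B_0}(x)=O(|x|^{-\bar p})=o(W(x))$. For a large enough ball $\mathsf B$, which we may assume to have positive mass, it follows that
\begin{equation}\label{eq:hardy2}
\int h^2W\,d\pi\le4\En_2(h)+C\int_{\mathsf B}h^2\,d\pi.
\end{equation}

\emph{The center.} By B0 the ball $\mathsf B$ is small [Meyn and Tweedie (1993), Theorem~5.5.7]. This gives the minorization, and we may take $\ell$ even by applying $P$ once more. By Jensen's inequality and the spectral theorem,
\[
\varepsilon\int_{\mathsf B}\{g-\nu(g)\}^2\,d\pi\le2\En_\ell(g)\le\ell\,\En_2(g).
\]
Now use \eqref{eq:hardy2} with $h=g-\nu(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rev}}\label{sec:mainproof}

Part (i) follows from Proposition~\ref{prop:tail}. Fix $R$, and put $\pi_R=\pi(|x|>R)$ and $\lambda_R=c\,w(2R)$, where $c\le1$ is small and independent of $R$.

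Let $|g|\le1$ and $v_n=\mathrm{Var}_\pi(P^ng)$, so that $\En_2(P^ng)=v_n-v_{n+1}$. Splitting the integral at $|x|=R$ and using \eqref{eq:poincare}, we find
\[
v_n\le\int\{P^ng-\nu(P^ng)\}^2\,d\pi\le\lambda_R^{-1}(v_n-v_{n+1})+4\pi_R.
\]
Thus $v_{n+1}\le(1-\lambda_R)v_n+4\lambda_R\pi_R$, and so $v_n\le e^{-\lambda_Rn}+4\pi_R$. Since $\pi=\pi P^\ell\ge\varepsilon\pi(\mathsf B)\nu$, we deduce that
\begin{equation}\label{eq:nu}
\|\nu P^n-\pi\|_{\TV}\le C(e^{-\lambda_Rn}+\pi_R)^{1/2}.
\end{equation}

Next consider the nonnegative kernel $K(x,\cdot)=P^\ell(x,\cdot)-\varepsilon\1_{\mathsf B}(x)\nu$. For bounded $h\ge0$,
\[
\|Kh\|^2+\varepsilon^2\pi(\mathsf B)\nu(h)^2\le\|P^\ell h\|^2\le\|Ph\|^2=\|h\|^2-\En_2(h).
\]
Together with \eqref{eq:poincare}, this gives $\int h^2W\,d\pi\le C(\|h\|^2-\|Kh\|^2)$. Taking $h=K^k1$ and arguing as above, we obtain
\begin{equation}\label{eq:K}
\|K^k1\|^2\le e^{-\lambda_Rk}+\pi_R.
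\end{equation}
The measure $P^{\ell k}(x,\cdot)-K^k(x,\cdot)$ is a nonnegative combination of the measures $\nu P^i$, $i\ge0$. As $\|\nu P^i-\pi\|_{\TV}$ is nonincreasing in $i$, we have, for $n\ge\ell k$,
\[
\|P^n(x,\cdot)-\pi\|_{\TV}\le2K^k1(x)+\|\nu P^{n-\ell k}-\pi\|_{\TV}.
\]
Take $k=\lfloor n/(2\ell)\rfloor$ and integrate against $\pi$. By \eqref{eq:nu}, \eqref{eq:K} and Proposition~\ref{prop:tail},
\begin{equation}\label{eq:master}
\Dist_1(n)\le C\exp\{-cn\,w(2R)\}+C\exp(-cR^a)\qquad\text{for all }n\text{ and }R.
\end{equation}

We now choose $R$. For (ii), take $R=n^{1/(a+\gamma)}$. For (iii), take $R=\Lambda n^{1/(a+\gamma)}$ with $\Lambda$ arbitrarily large; then $R^a=\Lambda^an^\kappa$, while $n^{1-\kappa}w(2R)\to\infty$. For (iv), take $R=n^{1/\gamma}$; then $n\,w(2R)\ge cR^a=cn^{a/\gamma}$. This proves (ii)--(iv) for $f=1$.

Let $1\le v_2<v_1<\infty$ and $g\in L^{v_1}(\pi)$. H\"older's inequality gives
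\[
\int|g|\,d|P^n(x,\cdot)-\pi|\le\|P^n(x,\cdot)-\pi\|_{\TV}^{1-1/v_1}\{P^n|g|^{v_1}(x)+\pi(|g|^{v_1})\}^{1/v_1}.
\]
By a second application, the $L^{v_2}(\pi)$ norm of the left side is at most $C\|g\|_{L^{v_1}(\pi)}\Dist_1(n)^{1/v_2-1/v_1}$. With $g=f$ and $v_2=1$, this gives (ii)--(iv). Summing over $n$ gives (v), since $Z=\mathrm{Id}+\sum_{n\ge1}(P^n-\Pi)$.

Finally, if $\Dist_f(n)=O(\exp(-cn^\alpha))$ with $\alpha>0$, then $\sum_n\exp(cn^\alpha/2)\|P^n(x,\cdot)-\pi\|_f$ is $\pi$-integrable. It is therefore finite almost everywhere, which proves the last assertion. \qed

\subsection{Proof of Theorem \ref{th:gen}}

Let $\sigma_{\mathsf C}=\inf\{k\ge0:\Phi_k\in\mathsf C\}$. We first note a sufficient condition for (b). Suppose that there are $T$ and $\rho<1$, and for each $x$ outside a ball $\mathsf C$ a stopping time $1\le\tau\le T|x|^\gamma$, such that
\begin{equation}\label{eq:contract}
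\PE_x|\Phi_\tau|^s\le\rho|x|^s.
\end{equation}
By Lemma~\ref{lem:tech}, $\PE_x\sum_{k<\tau}f_{s-\gamma}(\Phi_k)\le C|x|^s$. Iterate $\tau$ until the sampled chain enters $\mathsf C$, and sum the geometric series. This shows that $V(x)=\PE_x\sum_{k=0}^{\sigma_{\mathsf C}}f_{s-\gamma}(\Phi_k)$ is at most $Cf_s(x)$. Moreover $PV=V-f_{s-\gamma}$ off $\mathsf C$, and $PV$ is bounded on $\mathsf C$. So (b) holds. This is the argument of FMMP. Stability gives \eqref{eq:contract}, by \eqref{eq:S} and the uniform integrability in Lemma~\ref{lem:tech}.

\emph{(a) implies (b).} Let $\sigma=\inf\{k:|\Phi_k|\le|x|/4\}$. We claim that, for some $T$ and all large $|x|$, there is an integer $1\le k(x)\le T|x|^\gamma$ with
\[
\PE_x[|\Phi_{k(x)}|^s;\ \sigma>k(x)]\le|x|^s/4.
\]
Then \eqref{eq:contract} holds with $\tau=\sigma\wedge k(x)$ and $\rho=1/2$.

Suppose that the claim fails for a given $T$, and take a fluid limit $\Q$ along the offending points. The functional $|\eta(t)|^s\1\{\inf_{[0,t]}|\eta|\ge1/4\}$ is upper semicontinuous at continuous paths. By Lemma~\ref{lem:tech}, for $0<t\le T$,
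\[
\tfrac14\le\PE_\Q[|\eta(t)|^s;\ t<\zeta]\le C_0^\gamma(1+t)\,\PE_\Q[|\eta(t)|^{s-\gamma};\ t<\zeta].
\]
Dividing by $1+t$ and integrating gives $\log(1+T)\le4C_0^\gamma J(s)$. This is false for large $T$.

\emph{(b) implies (a).} Summing the drift inequality up to $\sigma_{\mathsf C}$ gives
\begin{equation}\label{eq:comp}
\PE_x\sum_{k<\sigma_{\mathsf C}}f_{s-\gamma}(\Phi_k)\le V(x)\le Cf_s(x).
\end{equation}
Let $\zeta_\rho=\inf\{t:|\eta(t)|\le\rho\}$. For large $r$, the sum in \eqref{eq:comp} is at least $r^s\int_0^{\zeta_\rho}|\eta_r(t)|^{s-\gamma}dt$. This integral is lower semicontinuous at continuous paths. Its expectation under any fluid limit starting on the sphere is therefore at most $C$. Now let $\rho\downarrow0$.

\emph{(b) implies \textup{E}$(s)$.} By \eqref{eq:comp} and Lemma~\ref{lem:tech}(iii), $V\ge cf_s$. Hence $PV\le V-cV^{1-\gamma/s}+b\1_{\mathsf C}$. By Theorem~3.6 of Jarner and Roberts (2002), this inequality gives $n^{u-1}\|P^n(x,\cdot)-\pi\|_{V^{1-u\gamma/s}}\to0$ for all $x$ and $1\le u\le s/\gamma$. By concavity, $V_u=V^{1-(u-1)\gamma/s}$ satisfies $PV_u\le V_u-cf_{s-u\gamma}+b'\1_{\mathsf C}$. By Theorem~2.3 of Glynn and Meyn (1996), $Z$ is then bounded from $L_\infty^{f_{s-u\gamma}}$ to $L_\infty^{V_u}$.

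An unstable example satisfying (b) is given at the end of the next section. \qed

\subsection{Proof of Theorem \ref{th:genlow}}

We use one family of chains on $\R$. Its parameters are numbers $e_l\in[0,1/2]$, $l\ge1$, and a probability $\mu$ with a moment of order $p$. At $x$ the chain moves with probability $\frac12(1+|x|)^{-\beta}$, and otherwise it stays put. The moves are as follows.
\begin{itemize}
\item From $0$, it moves to a point with law $\mu$.
\item From $k+\frac12$, with $k\ge0$ an integer, it moves to $k+\frac32$. The exception is $k=2^l$, $l\ge1$, where it moves to $k+\frac32$ with probability $e_l$ and to $k$ with probability $1-e_l$.
\item From any other point, it moves to the next integer in the direction of the origin.
\end{itemize}
B1 and B2 are clear. B0 holds because the chain can reach $0$ from any bounded set in a bounded time, with probability bounded below, and can stay there.

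Suppose that $e_l\to0$. With probability tending to one as $|x|\to\infty$, the chain then reaches $0$ in at most $4|x|$ moves, without leaving $\{|y|\le3|x|\}$. The waiting times are geometric with mean $O(|x|^\beta)$, so Chebyshev's inequality gives \eqref{eq:S}. The model is thus stable. Recall that $\pi(\mathsf S)$ is $\pi(\{0\})$ times the mean number of visits to $\mathsf S$ between visits to $0$.

(i) Choose $n_j$ with $\omega_{n_j}\ge j!$, growing so fast that $R_j=\lceil(jn_j)^{1/\gamma}\rceil$ satisfies $R_{j+1}\ge4R_j$. Take $e_l=0$ and $\mu(\{R_j\})=c2^{-j}R_j^{-p}$, with $c$ the normalizing constant. Let $\mathsf S_j=(R_j/2,\infty)$. Then $\pi(\mathsf S_j)\ge c\mu(\{R_j\})R_j^\gamma$. For fixed $x$ and large $j$, the chain can enter $\mathsf S_j$ only from $0$, so
\[
P^{n_j}(x,\mathsf S_j)\le2n_j\mu(\{R_j\})\le2\mu(\{R_j\})R_j^\gamma/j.
\]
For large $j$, therefore,
\[
\|P^{n_j}(x,\cdot)-\pi\|_{f_{p-u\gamma}}\ge c2^{-j}R_j^{\gamma(1-u)}\ge C^{-j}n_j^{1-u}.
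\]
Since $\omega_{n_j}\ge j!$, the claim follows.

(ii) Take $\mu=\delta_{1/2}$. Choose $n_j\ge2n_{j-1}$ with $\omega_{n_j}\ge2j$. Put $l_0=0$, $l_j=\lceil\log_2n_j\rceil+1$, and $e_l=2^{-j}$ for $l_{j-1}<l\le l_j$. For large $j$, the point $y_j=2^{l_j}+\frac32$ cannot be reached from $x$ in $n_j$ steps. Hence
\[
\|P^{n_j}(x,\cdot)-\pi\|_{\TV}\ge\pi(\{y_j\})\ge c\,e_1\cdots e_{l_j}\ge c2^{-jl_j}\ge c(4n_j)^{-j}.
\]
Multiplied by $n_j^{2j}$, this tends to infinity. \qed

\medskip
Finally, take $\mu=\delta_{1/2}$ and $e_l\equiv e_*\in(0,2^{-p})$. From $2^l+\frac32$, the chain climbs to about $2^i$ times its initial height with probability $e_*^{i-1}$, whatever $l$ is. So \eqref{eq:S} fails for every $T$. On the other hand,
\[
\PE_x\sum_{k\le\sigma_{\{0\}}}f_{p-\gamma}(\Phi_k)\le C\sum_{i\ge0}e_*^i2^{ip}f_p(x)\le Cf_p(x).
\]
Taking the left side as $V$ gives Theorem~\ref{th:gen}(b) with $s=p$.

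\section{Proofs for Section \ref{sec:MH}}\label{sec:proofsMH}

\subsection{Proof of Theorem \ref{th:MH}}

Write $P(x,\cdot)=\rho_x\delta_x+A(x,\cdot)$, where $\rho_x$ is the rejection probability. By irreducibility, $\rho_x<1$. The density of $A(x,\cdot)$ is at most $q(y,x)\pi(y)/\pi(x)$, so $A(x,\cdot)\le C_x\pi$. Decomposing at the first accepted move,
\[
\|P^n(x,\cdot)-\pi\|_f\le\rho_x^n\{f(x)+\pi(f)\}+C_x\sum_{k<n}\rho_x^k\,\Dist_f(n-1-k).
\]
Split the sum at $k=n/2$ and apply Theorem~\ref{th:rev}. \qed

\subsection{Proof of Theorem \ref{th:MHlow}}

Choose $n_j$ with $\omega_{n_j}\ge j!$. Put $R_j=n_j^{1/(a+\gamma)}$ in case (i), and $R_j=(jn_j)^{1/\gamma}$ in case (ii). We let $n_j$ grow so fast that $R_1\ge4$ and $R_{j+1}\ge4jR_j$. Constants do not depend on $j$.

\subsubsection{The proposal and the target}

If $p\ge2$ or $\beta=0$, let $q$ be uniform on $[-1,1]$. Otherwise fix $p'\in(\gamma,p)$, put $L_j=R_j^{1-a}$, and let
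\[
q(y)\propto\1\{|y|\le1\}+\sum_j2^{-j}L_j^{p'-p}(1\vee|y|)^{-1-p'}\1\{|y|\le L_j\}.
\]
In either case $q$ is bounded, even and nonincreasing in $|y|$, and it has a moment of order $p$. The function
\[
\Psi(t)=\int_0^\infty y\,(1\wedge ty)\,q(y)\,dy
\]
is continuous and strictly increasing on $[0,1]$, and $q(1/t)/(3t^2)\le\Psi(t)\le Ct^{\bar p-1}$. Define $U$ on $[0,\infty)$ by
\[
U(0)=0,\qquad \Psi(U'(x))=\Psi(1)(1+x)^{-\beta},
\]
and put $\pi_0(x)=e^{-U(|x|)}$. Then $U'$ is nonincreasing and $c(1+x)^{a-1}\le U'(x)\le1$. We claim that
\begin{equation}\label{eq:U}
U(R_j)\le C^jR_j^a.
\end{equation}
In the uniform case $U'(x)=(1+x)^{-\beta}$, and this is clear. In the other case, $\Psi(t)\ge c2^{-j}L_j^{p'-p}t^{p'-1}$ for $1/L_j\le t\le1$. Since $L_j^{p-1}=R_j^\beta$, it follows that
\[
U'(x)\le C^jL_j^{-1}(R_j/x)^{\beta/(p'-1)},\qquad 0<x\le R_j.
\]
As $\beta<p'-1$, integration gives \eqref{eq:U}.

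In case (ii), the target is proportional to $\tilde\pi=\pi_0$, and we set $\mathsf J=\varnothing$. In case (i) we add narrow peaks that hold the chain for a time just below the fluid scale. Let $\theta_j=jR_j^{-\gamma}$. The continuous function
\[
h\mapsto\int q(y)\{1\wedge\pi_0(R_j+y)/h\}\,dy
\]
is at least $c$ at $h=\pi_0(R_j)$, and at most $CR_j^{-p}$ at $h=1$. For $j\ge j_0$, it therefore equals $\theta_j$ at some $h_j\in[\pi_0(R_j),1]$. Let
\[
\mathsf I_j=[R_j-R_j^{-2},R_j+R_j^{-2}],\qquad
\mathsf J_j=\{x:\bigl||x|-R_j\bigr|\le2R_j^{-2}\},\qquad
\mathsf J=\bigcup_{j\ge j_0}\mathsf J_j.
\]
Take even continuous functions $0\le\psi_j\le1$ that equal $1$ on $\mathsf I_j$ and vanish off $\mathsf J_j$. The target is proportional to $\tilde\pi=\pi_0\vee\sum_{j\ge j_0}h_j\psi_j$.

In both cases B0 and B1 hold. Moreover,
\begin{equation}\label{eq:mass}
\pi(\mathsf I_j)\ge cR_j^{-2}e^{-U(R_j)}\ge\exp(-C^jR_j^a).
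\end{equation}
Since $C^j=R_j^{o(1)}$, this proves the assertion about $a'$.

\subsubsection{Drift and stability}

By symmetry we consider only large $x>0$. Let $\mathsf G_x=\{y:|y|>x/2\text{ or }x+y\in\mathsf J\}$. The part of $\mathsf G_x$ in $[-x/2,x/2]$ has length $O(x^{-2})$, so
\begin{equation}\label{eq:G}
\int_{\mathsf G_x}(x+|y|)\,q(y)\,dy\le Cx^{1-\bar p}=o(x^{-\beta}).
\end{equation}
Consequently,
\[
\Delta(x)=-\int_0^{x/2}y\,g_x(y)\,q(y)\,dy+o(x^{-\beta}),\qquad
g_x(y)=\Bigl(1\wedge\frac{\pi_0(x-y)}{\tilde\pi(x)}\Bigr)-\Bigl(1\wedge\frac{\pi_0(x+y)}{\tilde\pi(x)}\Bigr).
\]
The map $t\mapsto1\wedge e^{-t}$ is $1$-Lipschitz, so $0\le g_x(y)\le1\wedge2yU'(x/2)$. By the definition of $U$, this gives B2. If $x\notin\mathsf J$, then $g_x(y)=1-e^{U(x)-U(x+y)}\ge\frac12\{1\wedge yU'(2x)\}$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:drift}
\Delta(x)\le-c_0x^{-\beta}\qquad\text{for all large }x\notin\mathsf J.
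\end{equation}
In case (ii) this gives B3$'$.

In case (i), $\log\pi_0$ is $1$-Lipschitz, $\tilde\pi\le eh_j$ on $\mathsf J_j$, and $\tilde\pi\ge h_j$ on $\mathsf I_j$. For large $j$, the definition of $h_j$ and \eqref{eq:G} therefore give
\begin{equation}\label{eq:hold}
1-P(x,\{x\})\ge e^{-2}\theta_j\quad\text{on }\mathsf J_j,\qquad
1-P(x,\{x\})\le3\theta_j\quad\text{on }\mathsf I_j.
\end{equation}

Start the chain at a large point $r$. Let $T=2^\beta/c_0$ and $N=\lceil Tr^\gamma\rceil$, and let $\sigma$ be the exit time from $(r/2,2r)$. The following hold with probability $1-o(1)$ as $r\to\infty$.
\begin{itemize}
\item Before time $N\wedge\sigma$, no proposal lands in $\mathsf J$ or has length greater than $r/4$. By \eqref{eq:G} and the moment bound, the probability of the contrary is $O(Nr^{-\bar p})$.
\item If $r\in\mathsf J$, the first move occurs after $o(r^\gamma)$ steps, by \eqref{eq:hold}.
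\item $M_N^*=o(r)$, by Lemma~\ref{lem:tech}(i).
\end{itemize}
On this event, \eqref{eq:drift} and B2 give $\Phi_k\le r-c_0(2r)^{-\beta}k+o(r)$, uniformly for $k\le N\wedge\sigma$. It follows that
\begin{equation}\label{eq:descent}
\PP_r(\sigma\le N,\ \Phi_\sigma\in[r/4,r/2])\to1.
\end{equation}
By Lemma~\ref{lem:fluid}(i), the model is stable.

\subsubsection{The lower bound}

On $(0,\infty)$ define $\tilde P(x,dy)=P(x,dy)-P(x,-dy)$. This kernel has the same holding probabilities as $P$. Off the diagonal it has the density
\[
\{q(y-x)-q(y+x)\}\{1\wedge\pi(y)/\pi(x)\}\ge0.
\]
It is thus a sub-Markov kernel, symmetric with respect to $\pi$. Since $P$ maps odd functions to odd functions and $\pi$ is even, for $x>0$,
\begin{equation}\label{eq:sign}
\|P^n(x,\cdot)-\pi\|_{\TV}\ge P^n\mathrm{sign}(x)=\tilde P^n1(x).
\end{equation}

We have $\|\tilde P(x,\cdot)-P(x,\cdot)\|_{\TV}\le Cx^{-p}$, and $Nr^{-p}\to0$. Therefore \eqref{eq:descent} also holds for the killed chain with kernel $\tilde P$. Choose $r_0\ge4$ such that its probability is at least $1/2$ for all $r\ge r_0$, and put $\mathsf A=[r_0/4,r_0]$. From a point of $\mathsf I_j$, at most $\log_2R_j$ such descents lead to $\mathsf A$, in a total time of at most $CR_j^\gamma$. Thus $\sum_{k\le CR_j^\gamma}\tilde P^k\1_{\mathsf A}\ge1/R_j$ on $\mathsf I_j$. By symmetry, there is a $k$ with
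\[
\int_{\mathsf A}\tilde P^k\1_{\mathsf I_j}\,d\pi\ge cR_j^{-1-\gamma}\pi(\mathsf I_j).
\]

The density of $\tilde P$ is locally bounded below on $\{|y-x|<1<x+y\}$. For each $x>0$ there are therefore $\ell$ and $c_x>0$ with $\tilde P^\ell(x,\cdot)\ge c_x\pi(\cdot\cap\mathsf A)$. Since $\tilde P^n1\ge\tilde P^{\ell+k+n}1$, we obtain from \eqref{eq:mass} and \eqref{eq:sign} that, for large $j$ and all $n$,
\begin{equation}\label{eq:lower}
\|P^n(x,\cdot)-\pi\|_{\TV}\ge c_x\exp(-C^jR_j^a)\,\inf_{\mathsf I_j}\tilde P^n1.
\end{equation}

Take $n=n_j$. In case (i), \eqref{eq:hold} shows that the infimum is at least $(1-3\theta_j)^{n_j}\ge\exp(-6jR_j^a)$, and $R_j^a=n_j^\kappa$. In case (ii), $n_j=R_j^\gamma/j$. The infimum then tends to one, by Lemma~\ref{lem:tech}(iii) and the bound on $\tilde P-P$, and $R_j^a\le jn_j^{a/\gamma}$. Since $\omega_{n_j}\ge j!$, both claims follow from \eqref{eq:lower}. Negative $x$ are handled by symmetry. \qed

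\appendix
\section{Appendix: a technical lemma}

The following estimates are variants of those in Section~4 of FMMP.

\begin{lem}\label{lem:tech}
Assume \textup{B1} and \textup{B2}. Let $t\ge0$ and $n=\lfloor t|x|^\gamma\rfloor$.
\begin{enumerate}
\item[(i)] $|x|^{-p}\,\PE_x[(M_n^*)^p]\to0$ as $|x|\to\infty$.
\item[(ii)] There is a constant $C_0$, independent of $t$, such that for $|x|\ge1$, $\PP_x$-a.s.,
\[
\max_{k\le n}|\Phi_k|\le C_0(1+t)^{1/\gamma}|x|+2M_n^*.
\]
Hence $|x|^{-p}\max_{k\le n}|\Phi_k|^p$ is uniformly integrable along any sequence $|x|\to\infty$. Also, $|\eta(t)|\le C_0(1+t)^{1/\gamma}$ a.s.\ under every fluid limit starting on the unit sphere.
\item[(iii)] If $t$ is small enough, then $\PP_x(\max_{k\le n}|\Phi_k-x|\le|x|/2)\to1$ as $|x|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The inequalities of Doob and Burkholder give $\PE_x[(M_n^*)^p]\le Cn^{1\vee p/2}$. This is $o(|x|^p)$ because $\gamma<\bar p$.

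(ii) Let $R=(1+t)^{1/\gamma}|x|$. For $k\le n$, decompose the path at the last time up to $k$ at which its norm is at most $R$. By B2,
\[
|\Phi_k|\le R+C+CnR^{-\beta}+2M_n^*,
\]
and $nR^{-\beta}\le R$. The consequences follow from (i).

(iii) Up to and including the first time that $|\Phi_k-x|>|x|/2$, we have $|\Phi_k-x|\le Ck|x|^{-\beta}+M_k^*$. Choose $t$ with $Ct<1/4$ and apply (i).
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2023). Weak Poincar\'e inequalities for Markov chains: theory and applications. arXiv:2312.11689.

Carne, T. K. (1985). A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} \textbf{109} 399--405.

Connor, S. B. and Fort, G. (2009). State-dependent Foster--Lyapunov criteria for subgeometric convergence of Markov chains. \emph{Stochastic Process. Appl.} \textbf{119} 4176--4193.

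Cycon, H. L., Froese, R. G., Kirsch, W. and Simon, B. (1987). \emph{Schr\"odinger Operators}. Springer.

Dai, J. G. (1995). On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} \textbf{5} 49--77.

Dai, J. G. and Meyn, S. P. (1995). Stability and convergence of moments for multiclass queueing networks via fluid limit models. \emph{IEEE Trans. Automat. Control} \textbf{40} 1889--1904.

Douc, R., Fort, G., Moulines, E. and Soulier, P. (2004). Practical drift conditions for subgeometric rates of convergence. \emph{Ann. Appl. Probab.} \textbf{14} 1353--1377.

Fort, G., Meyn, S., Moulines, E. and Priouret, P. (2008). The ODE method for stability of skip-free Markov chains with applications to MCMC. \emph{Ann. Appl. Probab.} \textbf{18} 664--707.

Fort, G. and Moulines, E. (2000). $V$-subgeometric ergodicity for a Hastings--Metropolis algorithm. \emph{Statist. Probab. Lett.} \textbf{49} 401--410.

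Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} \textbf{3} 100--118.

Gamarnik, D. and Meyn, S. (2006). On exponential ergodicity of multiclass queueing networks. arXiv:math/0612544.

Glynn, P. W. and Meyn, S. P. (1996). A Liapounov bound for solutions of the Poisson equation. \emph{Ann. Probab.} \textbf{24} 916--931.

Jarner, S. F. and Roberts, G. O. (2002). Polynomial convergence rates of Markov chains. \emph{Ann. Appl. Probab.} \textbf{12} 224--247.

Jarner, S. F. and Tweedie, R. L. (2003). Necessary conditions for geometric and polynomial ergodicity of random-walk-type Markov chains. \emph{Bernoulli} \textbf{9} 559--578.

Kumar, P. R. and Meyn, S. P. (1996). Duality and linear programs for stability and performance analysis of queuing networks and scheduling policies. \emph{IEEE Trans. Automat. Control} \textbf{41} 4--17.

Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} 249--271.

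Malyshev, V. A. and Men'shikov, M. V. (1979). Ergodicity, continuity and analyticity of countable Markov chains. \emph{Trudy Moskov. Mat. Obshch.} \textbf{39} 3--48.

Mathieu, P. (2006). Carne--Varopoulos bounds for centered random walks. \emph{Ann. Probab.} \textbf{34} 987--1011.

Meyn, S. P. (2001). Sequencing and routing in multiclass queueing networks. I. Feedback regulation. \emph{SIAM J. Control Optim.} \textbf{40} 741--776.

Meyn, S. P. and Tweedie, R. L. (1993). \emph{Markov Chains and Stochastic Stability}. Springer.

Naor, A., Peres, Y., Schramm, O. and Sheffield, S. (2006). Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} \textbf{134} 165--197.

Qin, Q. (2026). Decomposition bounds for MCMC with mixture targets: multimodality and heavy-tailedness. arXiv:2611.20513.

Roberts, G. O. and Tweedie, R. L. (1996). Geometric convergence and central limit theorems for multidimensional Hastings and Metropolis algorithms. \emph{Biometrika} \textbf{83} 95--110.

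R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} \textbf{185} 564--603.

Stolyar, A. L. (1995). On the stability of multiclass queueing networks: a relaxed sufficient condition via limiting fluid processes. \emph{Markov Process. Related Fields} \textbf{1} 491--512.

Taghvaei, A. and Mehta, P. G. (2022). On the Lyapunov Foster criterion and Poincar\'e inequality for reversible Markov chains. \emph{IEEE Trans. Automat. Control} \textbf{67}; arXiv:2005.08145.

Takeda, M. (1989). On a martingale method for symmetric diffusion processes and its applications. \emph{Osaka J. Math.} \textbf{26} 605--623.

Varopoulos, N. Th. (1985). Long range estimates for Markov chains. \emph{Bull. Sci. Math.} \textbf{109} 225--252.
\par}

\end{document}
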